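\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\oK}{{\overline{K}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
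\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Level structures and monodromy]{Level structures, local monodromy,\\ and Vojta's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$. One says that $A$ has \defi{full level}-$m$ structure if the group scheme $A[m]$ is isomorphic over $K$ to $(\ZZ/m\ZZ)^g\times\mu_m^g$. {\sc Abramovich} and {\sc V\'arilly-Alvarado} proved that, for principally polarized $A$, {\sc Vojta}'s conjecture (Conjecture~\ref{conj:Vojta} below) bounds $m$ in terms of $K$ and $g$. This note gives a short proof of their theorem, using neither stacks nor toroidal compactifications.

\begin{thmintro}[{\cite[Theorem~A]{AV}}]
\label{thm:A}
Suppose that {\sc Vojta}'s conjecture holds. For each number field $K$ and each $g\geq1$, there are only finitely many integers $m$ for which some $g$-dimensional principally polarized abelian variety over $K$ has full level-$m$ structure.
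\end{thmintro}

A full level-$m$ structure restricts to one of every level dividing $m$, and the largest prime power dividing $m$ tends to infinity with $m$. It is therefore enough to prove the following statement, which retains the two properties of a level structure that we use.

\begin{thmintro}
\label{thm:B}
Suppose that {\sc Vojta}'s conjecture holds. For each number field $K$ and each $g\geq1$, there are only finitely many prime powers $m$ for which some $g$-dimensional principally polarized abelian variety $A/K$ satisfies both conditions below:
\begin{enumerate}
\item[(i)] the Galois module $A[m]$ is unramified at every prime of $K$ not dividing $m$;
\item[(ii)] $A(K)$ contains a point of order $m$.
\end{enumerate}
\end{thmintro}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Torsion and Diophantine conjectures}

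For $g=1$, Theorem~\ref{thm:A} holds unconditionally by {\sc Merel}'s theorem \cite{Merel}. Conditional bounds on the torsion of elliptic curves had been derived earlier from conjectures of $abc$ type, notably by {\sc Frey} \cite{Frey} and {\sc Flexor--Oesterl\'e} \cite{FO}. In higher dimension, a semistable version of Theorem~\ref{thm:A} is deduced in \cite{AVCampana} from a conjecture on {\sc Campana} points. More recently, following work of {\sc Looper} and {\sc Yap} \cite{LY} over function fields, {\sc Gao} and {\sc Gu} \cite[Theorem~1.9]{GG} used Diophantine approximation to bound all rational torsion on semistable abelian varieties, assuming a generalized {\sc Szpiro} conjecture.

The proof of Theorem~\ref{thm:A} in \cite{AV} first extends {\sc Vojta}'s conjecture to Deligne--Mumford stacks, by means of coverings of {\sc Kresch--Vistoli} type. It then bounds prime levels using the ramification of the toroidal compactifications of {\sc Faltings} and {\sc Chai}; an appendix by {\sc Madapusi Pera} describes their boundary in characteristics dividing the level. Powers of a fixed prime are handled by a separate result, \cite[Theorem~1.1]{AVLang}. None of these is needed here.

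\subsection{Two bounds for one height}

A basis of $A[3]$ determines a point $x$, of bounded degree over $K$, on a fine moduli scheme. We may assume that $x$ is in general position on a fixed subvariety. Resolve and compactify that subvariety, and let $D$ be the boundary. Let $\Sigma$ be the set of primes at which $x$ meets $D$, omitting a fixed finite set and the primes dividing $m$, and let $\deg\Sigma$ be the sum of the logarithms of their norms. For some fixed $\epsilon>0$ we show that
\[
m^{\epsilon}\deg\Sigma\ \ll\ h_D(x)+O(1)\ \ll\ \deg\Sigma+\log m .
\]
So $\Sigma$ is empty when $m$ is large. Then $A$ has good reduction at a small prime, where there is no room for a point of order $m$.

Three observations keep the argument short. First, one set of primes controls both the truncated counting function of $x$ and the discriminant of $K(A[3])$, so the conjecture for varieties applies directly. Second, the primes dividing $m$ contribute $O(\log m)$ to these terms however $A$ reduces there. They need not be examined, and it does not matter whether $m$ is prime. Third, any positive power of $m$ dominates $\log m$, so a crude lower bound for intersection multiplicities suffices. We obtain one on an arbitrary normal crossings compactification, because an integral monodromy matrix which is congruent to the identity modulo $m$, but not equal to it, must have a large entry.

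\subsection{Sources of the argument}

From \cite{AV} we keep the plan of applying {\sc Vojta}'s conjecture on the Zariski closure of a sequence of counterexamples, and of playing large intersection multiplicities against an error of size $\log m$. As in that paper, the geometric input is {\sc Zuo}'s theorem that subvarieties of the moduli space are of logarithmic general type \cite{Zuo}. The point count at a small prime, also used there, goes back to {\sc Flexor--Oesterl\'e} \cite{FO} and {\sc Silverberg} \cite{Silverberg}. Adding an auxiliary level is a standard device; compare \cite[\S4.2]{AV}.

Our comparison of inertia with complex monodromy is a several-variable form of {\sc Beckmann}'s description of ramification in specializations of covers \cite{Beckmann}. In a similar spirit, {\sc Oh} \cite{Oh} derives the {\sc N\'eron--Ogg--Shafarevich} criterion from its classical complex analogue. That analogue is the first step in the proof of Lemma~\ref{lem:monodromy}.

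%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

A \defi{prime} of a number field means a finite place. We write $\kappa(v)$ for the residue field at a prime $v$. For a finite set $P$ of primes of $K$, put
\[
\deg P=\sum_{v\in P}\log|\kappa(v)|.
\]
Heights are logarithmic and normalized relative to $K$.

\subsection{Discriminants}

Let $L/K$ be a finite extension, and let $\delta_w$ be the exponent of its different at a prime $w$ of $L$. Set
\[
d_K(L)=\frac{\log|\Disc(\cO_L)|}{[L:K]}-\log|\Disc(\cO_K)|
=\frac{1}{[L:K]}\sum_w\delta_w\log|\kappa(w)|.
\]
Suppose that $[L:K]\leq r$. If $w\mid v$ has ramification index $e_w$, then \cite[III.2.6]{Neukirch} gives $\delta_w\leq e_w-1+\ord_w(e_w)\leq e_w(1+\ord_v(r!))$. Hence, if $L/K$ is unramified outside $P$,
\begin{equation}
\label{eq:disc}
d_K(L)\leq\deg P+[K:\QQ]\log r!.
\end{equation}

\subsection{Models and counting functions}

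Let $X/K$ be a smooth projective variety, $D=\sum D_j$ a simple normal crossings divisor, and $U=X\smallsetminus D$. For a large enough finite set $S$ of primes, the pair spreads out to a \defi{model} $(\sX,\sD=\sum\sD_j)$ over $\cO_{K,S}$. By this we mean that $\sX$ is smooth and projective, and that each nonempty intersection of $k$ of the divisors $\sD_j$ is smooth over $\cO_{K,S}$ and of codimension $k$. Write $\sU=\sX\smallsetminus\sD$.

Let $L/K$ be finite and $x\in U(L)$. At a prime $w$ of $L$ not above $S$, the point $x$ extends to a morphism $\Spec\cO_{L,w}\to\sX$, and we let $n_w(x)\geq 0$ be the multiplicity of the pullback of $\sD$. We say that $x$ \defi{meets $D$ above} a prime $v\notin S$ if $n_w(x)>0$ for some $w\mid v$; this does not depend on the choice of $L$. The decomposition of $h_D$ into local heights \cite[Theorem~B.8.1]{HS} gives
\begin{equation}
\label{eq:height}
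\frac{1}{[L:K]}\sum_w n_w(x)\log|\kappa(w)|\leq h_D(x)+O(1),
\end{equation}
uniformly in $L$ and $x$. Taking for $L$ the residue field $K(x)$, one defines the \defi{truncated counting function}
\[
N^{(1)}_K(D,x)=\frac{1}{[K(x):K]}\sum_{w\,:\,n_w(x)>0}\log|\kappa(w)|.
\]
Changing $S$ or the model changes it by a bounded amount. If $x$ meets $D$ only above primes in $P$, then
\begin{equation}
\label{eq:N1}
N^{(1)}_K(D,x)\leq\deg P.
\end{equation}

\subsection{Families of abelian varieties}
\label{ss:families}

Let $\cM$ be the fine moduli scheme of $g$-dimensional principally polarized abelian varieties equipped with a basis of the $3$-torsion. It is quasi-projective over $\ZZ[1/3]$; see \cite[Theorem~7.9 and the remark following it]{GIT}. Each component of $\cM(\CC)$ is the quotient of the {\sc Siegel} space $\frH_g$ by the principal congruence subgroup $\Gamma(3)\subset\mathrm{Sp}_{2g}(\ZZ)$. This group acts freely on $\frH_g$, and its monodromy action on the first homology of the universal family is faithful.

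By a \defi{family} we mean a geometrically irreducible $X$ and a divisor $D$ as above, together with a proper morphism $f\colon U\to\cM_K$ that is birational onto its image. For each family we fix a model, with $S$ so large that it contains the primes above $3$ and $f$ extends to $\sU\to\cM$. Pulling back the universal family gives an abelian scheme $\sA\to\sU$.

\subsection{Two quoted results}

The first is the theorem of {\sc Zuo} \cite[Theorem~0.1]{Zuo}, in the form proved by {\sc Brunebarbe} and {\sc Cadorel} with a short curvature argument.

\begin{theorem}[{\cite[Theorem~1.1(1)]{BC}}]
\label{thm:Zuo}
Let $D$ be a normal crossings divisor on a smooth complex projective variety $X$. If $X\smallsetminus D$ carries a polarized variation of Hodge structure whose period map is an immersion at some point, then $K_X+D$ is big.
\end{theorem}

This applies to every family of positive dimension, since $f$ is generically an immersion.

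The second is {\sc Abhyankar}'s lemma. The assumption on characteristics below makes the usual tameness hypothesis automatic.

\begin{lemma}[{\cite[Exp.~XIII, 5.2 and 5.3]{SGA1}}]
\label{lem:Abhyankar}
Let $t_1,\dots,t_k$ be part of a regular system of parameters in a strictly henselian regular local ring $\cO$, and assume that each domain $\cO/(t_j)$ has characteristic zero. Then every finite \'etale cover of $\Spec\cO[1/(t_1\cdots t_k)]$ splits completely after adjoining $t_1^{1/e},\dots,t_k^{1/e}$, for some integer $e$ invertible in $\cO$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Vojta's conjecture and the boundary height}

We assume the same form of the conjecture as \cite{AV}.

\begin{conjecture}[{\sc Vojta} {\cite[Conjecture~2.3]{Vojta}}]
\label{conj:Vojta}
Consider a number field $K$, a smooth projective variety $X/K$, a normal crossings divisor $D$ on $X$, and a big line bundle $H$. Given $r\geq1$ and $\delta>0$, the inequality
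\[
h_{K_X+D}(x)-\delta h_H(x)\leq N^{(1)}_K(D,x)+d_K(K(x))+O(1)
\]
holds for all $x\in X(\oK)$ of degree at most $r$ over $K$ that lie outside some proper Zariski-closed subset containing $D$.
\end{conjecture}

It enters the proof only through the following inequality of {\sc Szpiro} type.

\begin{proposition}
\label{prop:upper}
Assume Conjecture~\ref{conj:Vojta}, and fix a family and an integer $r\geq 1$. There are a proper closed subset $Z\subset X$ and a constant $C$ with the following property. Let $[L:K]\leq r$, let $x\in U(L)$ lie outside $Z$, and let $P$ be a finite set of primes of $K$. If $L/K$ is unramified outside $P$ and $x$ meets $D$ only above primes in $P$, then
\[
h_D(x)\leq C(\deg P+1).
\]
\end{proposition}

\begin{proof}
If $X$ is a point, then $D=0$ and $h_D$ is bounded. Otherwise $K_X+D$ is big by Theorem~\ref{thm:Zuo}. Apply the conjecture with $H=K_X+D$ and $\delta=1/2$. By \eqref{eq:N1}, and by \eqref{eq:disc} for the subfield $K(x)\subset L$, we get
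\[
h_{K_X+D}(x)\leq4\deg P+O(1)
\]
for $x$ outside a fixed proper closed subset. By {\sc Kodaira}'s lemma, $a(K_X+D)$ is linearly equivalent to $D+E$ for some integer $a\geq1$ and some effective divisor $E$. Outside $E$ we then have $h_D\leq a\,h_{K_X+D}+O(1)$, and the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main result}

In the first two subsections, which are unconditional, we fix a family of dimension $d$ and an embedding $K\subset\CC$.

\subsection{Local monodromy}

A point $z\in D(\CC)$ is the center of a coordinate polydisc $B=\{|t_1|,\dots,|t_d|<1\}$ in which $D$ has equation $t_1\cdots t_k=0$. The standard generators of $\pi_1(B\smallsetminus D)=\ZZ^k$ act on the first homology of a fiber of $\sA$ by commuting matrices $T_1,\dots,T_k\in\GL_{2g}(\ZZ)$. These are the \defi{local monodromies} at $z$; they are well defined up to order and simultaneous conjugation. Their eigenvalues are roots of unity, by the monodromy theorem \cite[Lemma~4.5]{Schmid}.

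At any other point of $B\cap D$, the local monodromies form a subtuple of $(T_1,\dots,T_k)$. Since $D(\CC)$ is compact, only finitely many tuples occur, up to conjugation, as $z$ varies.

\begin{lemma}
\label{lem:monodromy}
There are $c,\epsilon>0$, depending only on the family, with the following property. If $T_1,\dots,T_k$ are the local monodromies at a point $z\in D(\CC)$, and $m,n_1,\dots,n_k$ are positive integers such that
\[
T_1^{n_1}\cdots T_k^{n_k}\equiv I\pmod m,
\]
then $n_1+\dots+n_k\geq c\,m^{\epsilon}$.
\end{lemma}

\begin{proof}
The matrix $T=T_1^{n_1}\cdots T_k^{n_k}$ is the monodromy along the punctured disc
\[
\varphi(\tau)=(\tau^{n_1},\dots,\tau^{n_k},0,\dots,0)\in B\smallsetminus D,\qquad 0<|\tau|<1.
\]
We claim that $T\neq I$. Otherwise $f\circ\varphi$ lifts to $\frH_g$, which is biholomorphic to the open unit ball, for the operator norm, in the space of complex symmetric $g\times g$ matrices. Being bounded, the lift extends holomorphically to $\tau=0$. Its value there is its average over the circle $|\tau|=1/2$, and so lies in the open ball. Thus $f(\varphi(\tau))$ converges in $\cM(\CC)$ as $\tau\to0$. Since $f$ is proper, $\varphi(\tau)$ stays in a compact subset of $U(\CC)$ as $\tau\to 0$. This contradicts $\varphi(\tau)\to z$, and proves the claim.

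So $T-I$ is a nonzero integer matrix divisible by $m$, and it has an entry of absolute value at least $m$. On the other hand, we may take $(T_1,\dots,T_k)$ from a fixed finite list. The eigenvalues of $T_j$ have absolute value $1$, so its Jordan form shows that the entries of $T_j^{n_j}$ are $O(n_j^{2g})$. Therefore $m=O\bigl((n_1+\dots+n_k)^{2gd}\bigr)$.
\end{proof}

\subsection{Intersection multiplicities}

We now transfer this bound to the primes of a number field.

\begin{proposition}
\label{prop:lower}
Let $L/K$ be a finite extension, $x\in U(L)$, and $m\geq1$. Let $w$ be a prime of $L$ that neither divides $m$ nor lies above $S$. If $n_w(x)>0$ and $\sA_x[m]$ is unramified at $w$, then
\[
n_w(x)\geq c\,m^{\epsilon},
\]
with $c$ and $\epsilon$ as in Lemma~\ref{lem:monodromy}.
\end{proposition}

\begin{proof}
Let $R$ be the strict henselization of $\cO_{L,w}$, with fraction field $F$ and uniformizer $\varpi$. Let $\xi\colon\Spec R\to\sX$ extend $x$, and let $s$ be the geometric point of $\sX$ given by the closed point of $\Spec R$. Choose local equations $t_1,\dots,t_k$ for the components of $\sD$ through $s$. The valuations $n_j$ of the elements $\xi^*t_j$ are positive, and their sum is $n_w(x)$.

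The group scheme $\sA[m]$ is finite \'etale over $\sU[1/m]$. Apply Lemma~\ref{lem:Abhyankar} to it over the strict henselization of $\sX$ at $s$, and spread out. We obtain a connected affine \'etale neighborhood $Y$ of $s$ and an integer $e$, with $em$ invertible on $Y$, such that $\sA[m]$ becomes constant on the cover
\[
V'=V[t_1^{1/e},\dots,t_k^{1/e}]\ \longrightarrow\ V=Y\times_{\sX}\sU .
\]
Here we take $Y$ small enough that $\sD$ has equation $t_1\cdots t_k=0$ on it, and that $\mu_e$ is constant on it. Then $V'\to V$ is a torsor under $\mu_e^k$. It is connected by {\sc Kummer} theory, since the $t_j$ cut out distinct reduced divisors with no common component. The local system $\sA[m]|_V$ is therefore obtained from this torsor through a homomorphism
\[
\rho\colon\mu_e^k\longrightarrow\GL_{2g}(\ZZ/m\ZZ).
\]
We evaluate $\rho$ in two ways.

Since $R$ is strictly henselian, $\xi$ lifts to $Y$, and every unit of $R$ is an $e$-th power. Thus $\xi^*t_j$ equals $\varpi^{n_j}$ up to an $e$-th power. An element of the inertia group $\mathrm{Gal}(\overline F/F)$ that multiplies $\varpi^{1/e}$ by $\zeta$ then acts on the fiber of $V'$ as $(\zeta^{n_1},\dots,\zeta^{n_k})$. Every $\zeta\in\mu_e$ occurs in this way, and inertia acts trivially on $\sA_x[m]$. Hence
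\begin{equation}
\label{eq:inertia}
\rho(\zeta^{n_1},\dots,\zeta^{n_k})=I\qquad\text{for all }\zeta\in\mu_e.
\end{equation}

Next, the subscheme $t_1=\dots=t_k=0$ of $Y$ is nonempty and smooth over $\cO_{K,S}$. Its generic fiber is thus nonempty, and has a complex point $z$. The map $Y(\CC)\to X(\CC)$ is a local isomorphism, so we may regard $z$ as a point of $D(\CC)$. Near $z$, the standard loop around $t_j=0$ multiplies $t_j^{1/e}$ by $\zeta_0=\exp(2\pi i/e)$ and fixes the other roots. In a suitable basis of the $m$-torsion, the local monodromy $T_j$ at $z$ therefore reduces modulo $m$ to $\rho(1,\dots,\zeta_0,\dots,1)$, with $\zeta_0$ in the $j$-th place. By \eqref{eq:inertia} we have $T_1^{n_1}\cdots T_k^{n_k}\equiv I\pmod m$, and Lemma~\ref{lem:monodromy} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Suppose that the pairs $(A_i,m_i)$ satisfy (i) and (ii), where the $m_i\geq3$ are prime powers tending to infinity. The field $L_i=K(A_i[3])$ has degree at most $r=|\GL_{2g}(\ZZ/3\ZZ)|$ over $K$, and a basis of $A_i[3]$ gives a point $x_i\in\cM(L_i)$.

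\medskip
\noindent\emph{Step 1: choosing the family.}
Among the closed subsets of $\cM_\oK$ that contain $x_i$ for infinitely many $i$, choose a minimal one, $W$, and discard the indices with $x_i\notin W$. By minimality, $W$ is irreducible (possibly a point), and each proper closed subset of $W$ contains $x_i$ for only finitely many $i$. Resolving the singularities of a projective closure of $W$, we obtain a smooth projective variety $X$, a simple normal crossings divisor $D$, and a proper birational morphism $f\colon U=X\smallsetminus D\to W$.

Conditions (i) and (ii) and the bound $[L_i:K]\leq r$ persist when $K$ is replaced by a finite extension. We may thus assume that $(X,D,f)$ is a family over $K$, with a model over $\cO_{K,S}$ as in \S\ref{ss:families}. After discarding finitely many indices, each $x_i$ lies in the open set over which $f$ is an isomorphism. We view it as a point of $U(L_i)$, with $\sA_{x_i}\cong A_i\otimes_KL_i$. After discarding finitely many more, no $x_i$ lies in the set $Z$ of Proposition~\ref{prop:upper}.

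\medskip
\noindent\emph{Step 2: locating the bad primes.}
Put
\[
\Sigma_i=\{v\notin S:\ v\nmid m_i\text{ and }x_i\text{ meets }D\text{ above }v\},
\qquad
P_i=\Sigma_i\cup S\cup\{v: v\mid m_i\}.
\]
We claim that $A_i$ has good reduction at every $v\notin P_i$. At a prime of $L_i$ above $v$, the point $x_i$ extends to an integral point of $\sU$, so $A_i$ has potentially good reduction at $v$. Let $p$ be the prime number dividing $m_i$. The inertia group at $v$ then acts on the $p$-adic Tate module of $A_i$ through a finite group. By (i), this group lies in the kernel of $\GL_{2g}(\ZZ_p)\to\GL_{2g}(\ZZ/m_i\ZZ)$, which is torsion-free because $m_i\geq3$. So inertia acts trivially, and the claim follows from the {\sc N\'eron--Ogg--Shafarevich} criterion \cite[Theorem~1]{ST}. (This argument is from \cite[\S2]{ST}.) Since $S$ contains the primes above $3$, it also follows that $L_i/K$ is unramified outside $P_i$.

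\medskip
\noindent\emph{Step 3: comparing the two bounds.}
We have $\deg P_i\leq\deg\Sigma_i+\deg S+[K:\QQ]\log m_i$. Proposition~\ref{prop:upper} therefore gives
\[
h_D(x_i)\leq C_1(\deg\Sigma_i+\log m_i),
\]
where here and below all constants are independent of $i$. By (i) and Proposition~\ref{prop:lower}, above each $v\in\Sigma_i$ there is a prime $w$ of $L_i$ with $n_w(x_i)\geq c\,m_i^\epsilon$. As $|\kappa(w)|\geq|\kappa(v)|$, inequality \eqref{eq:height} gives
\[
\frac{c}{r}\,m_i^{\epsilon}\deg\Sigma_i\leq h_D(x_i)+O(1).
\]
Combining the two, we find a constant $C_2$ such that
\[
(m_i^{\epsilon}-C_2)\deg\Sigma_i\leq C_2\log m_i .
\]
Hence $\deg\Sigma_i\to0$. A nonempty set of primes has degree at least $\log2$, so $\Sigma_i$ is empty for all large $i$.

\medskip
\noindent\emph{Step 4: counting points.}
Fix two primes of $K$ outside $S$ with different residue characteristics. At least one of them, say $v$, does not divide the prime power $m_i$. For large $i$ we then have $v\notin P_i$, so $A_i$ has good reduction at $v$. Reduction modulo $v$ is injective on $A_i(K)[m_i]$ by \cite[Theorem~C.1.4]{HS}. Condition (ii) and the {\sc Weil} bound now give
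\[
m_i\leq\bigl(1+|\kappa(v)|^{1/2}\bigr)^{2g}.
\]
The right-hand side takes at most two values, contradicting $m_i\to\infty$. This proves Theorem~\ref{thm:B}, and with it Theorem~\ref{thm:A}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
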